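\documentclass[a4paper,fleqn]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,a4wide,amsmath,amssymb,amsthm,mathrsfs,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\dom{D}
\def\LLL{\mathscr{L}}
\def\XX{\mathfrak{X}_{t_0}}
\def\NN{\mathbb{N}}
\def\dd{\,\mathrm{d}}
\def\ee{\mathrm{e}}
\def\Id{\mathrm{I}}
\newenvironment{abc}{\begin{enumerate}[{\rm (a)}]}{\end{enumerate}}

\begin{document}

\title[Desch--Schappacher perturbations: a short proof]{A Short Proof of the Desch--Schappacher Perturbation Theorem for Bi-Continuous Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
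We give a short proof of the Desch--Schappacher perturbation theorem for bi-continuous semigroups, due to Budde and Farkas. The orbits of the perturbed semigroup are shown to be the only solutions of the variation of parameters equation. Translating an orbit then yields the semigroup law, and integrating an orbit yields the generator with its exact domain. The proof needs no Dyson--Phillips expansion, no resolvent estimate and no Laplace transform. It uses the smallness of the Volterra operator $V_B$ only to know that $\Id-V_B$ is bijective.
\end{abstract}
\maketitle

\section*{Introduction}

\noindent A perturbation that changes the domain of a generator $A$ on a Banach space $X$ can often be written additively, provided it is allowed to take values in the extrapolation space $X_{-1}$. The basic generation results for such perturbations are due to Desch and Schappacher \cite{DS84,DS89}. Engel and Nagel \cite[Chapter III, Thm.~3.1]{EN} give the following formulation.

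\begin{theorem*}
Let $A$ generate a $C_0$-semigroup $(T(t))_{t\geq0}$ on $X$, and let $B\in\LLL(X,X_{-1})$. Suppose that for some $t_0>0$ the formula
\[
(V_BF)(t)x=\int_0^tT_{-1}(t-r)BF(r)x\dd r
\]
defines an operator of norm less than $1$ on the space of strongly continuous functions $F:[0,t_0]\to\LLL(X)$. Then the part of $A_{-1}+B$ in $X$ generates a $C_0$-semigroup.
\end{theorem*}

\noindent Many semigroups, for instance transition semigroups on spaces of bounded continuous functions, have orbits that are continuous only for a topology coarser than the norm topology. K\"uhnemund's bi-continuous semigroups \cite{Ku} are designed for this situation. Building on Farkas' perturbation theory \cite{Fa} and on the extrapolation spaces of \cite{BF}, Budde and Farkas extended the theorem above to this class in \cite[Thm.~2.1]{BF2}. Their result is the subject of this note. For an application to positive perturbations see Budde \cite{Bu}.

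\medskip\noindent The proof in \cite{BF2} follows the one in \cite{EN}. It obtains the semigroup law by multiplying Dyson--Phillips series, and the generator by combining a resolvent estimate with a Laplace transform. Related theorems have been proved by other methods. Adler, Bombieri and Engel \cite{ABE} treat $C_0$-semigroups by Laplace transforms and block Toeplitz estimates for input-output maps. Jacob, Wegner and Wintermayr \cite{JWW} treat locally equicontinuous semigroups on locally convex spaces by Dembart's generation theorem.

\medskip\noindent We keep the candidate for the perturbed semigroup from \cite{EN,BF2}, but verify its properties differently. A rank-one argument turns the injectivity of $\Id-V_B$, which concerns operator-valued functions, into uniqueness for the vector-valued variation of parameters equation. The rest follows by inserting two functions into this equation: a translated orbit and an integrated orbit. The underlying principles are classical. Deducing a semigroup law from uniqueness is a standard device, familiar for instance from the abstract integral equations of dual semigroup theory, see \cite{CDGHT} and \cite[Chapter III]{DGVW}. The description of generators through the integrated Cauchy problem is modelled on \cite[Sect.~3.1]{ABHN}. Our contribution is to show that these principles suffice under the exact hypotheses of \cite{BF2}, so that neither a generation theorem nor any spectral information on the perturbed operator is needed.

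\medskip\noindent Section \ref{sec:pre} fixes the setting and includes proofs of the few standard facts that we use. Section \ref{sec:DS} contains the theorem and its proof, followed by a comparison with the original argument.

\section{Preliminaries}\label{sec:pre}

\subsection{Bi-continuous semigroups}

We work in the setting of \cite{Ku}.

\begin{assumption}\label{ass}
$X\neq\{0\}$ is a Banach space, and $\tau$ is a locally convex topology on $X$ such that
\begin{abc}
\item $\tau$ is Hausdorff and coarser than the norm topology,
\item norm-bounded $\tau$-Cauchy sequences are $\tau$-convergent,
\item $\|x\|=\sup\{|\varphi(x)|:\varphi\in(X,\tau)',\ \|\varphi\|\leq1\}$ for every $x\in X$.
\end{abc}
\end{assumption}

We call a function from an interval into $X$ a \emph{path} in $X$ if it is $\tau$-continuous and norm-bounded on compact subintervals.

\begin{definition}
A set $\mathcal{B}\subseteq\LLL(X)$ is \emph{bi-equicontinuous} if, for every norm-bounded $\tau$-null sequence $(x_n)$, the sequence $(Lx_n)$ is $\tau$-null uniformly in $L\in\mathcal{B}$. A semigroup $(T(t))_{t\geq0}$ in $\LLL(X)$ is \emph{$\tau$-bi-continuous} if its orbits are $\tau$-continuous, it satisfies a bound $\|T(t)\|\leq M\ee^{\omega t}$, and $\{T(t):0\leq t\leq b\}$ is bi-equicontinuous for every $b>0$. Its \emph{generator} $(A,\dom(A))$ is defined as follows: $x\in\dom(A)$ and $Ax=y$ if the quotients $\frac1h(T(h)x-x)$, $0<h\leq1$, are norm-bounded and $\tau$-converge to $y$ as $h\to0$.
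\end{definition}

All integrals are Riemann integrals. By uniform continuity, the Riemann sums of a path $u$ on $[a,b]$ are norm-bounded and $\tau$-Cauchy as the mesh tends to zero. So the integral exists, and by (c) its norm is at most $(b-a)\sup\|u\|$. Integrals commute with bounded operators that preserve the convergence of norm-bounded sequences, and the means of $u$ over intervals shrinking to $t$ are $\tau$-convergent to $u(t)$. For a norm-bounded, $\tau$-continuous function on a compact triangle, the inner integrals are paths and the two iterated integrals agree. The first claim follows from uniform continuity, the second by applying functionals in $(X,\tau)'$. Finally, if $(T(t))_{t\geq0}$ is bi-continuous and $u$ is a path, then $(r,s)\mapsto T(r)u(s)$ is $\tau$-continuous, since
\[
T(r_n)u(s_n)-T(r)u(s)=T(r_n)\bigl(u(s_n)-u(s)\bigr)+\bigl(T(r_n)-T(r)\bigr)u(s).
\]

The next lemma is well known, see \cite{Ku,Fa}.

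\begin{lemma}\label{lem:gen}
Let $A$ generate the bi-continuous semigroup $(T(t))_{t\geq0}$, and let $x,y\in X$. Then $x\in\dom(A)$ and $Ax=y$ if and only if
\begin{equation}\label{eq:gen}
T(t)x=x+\int_0^tT(r)y\dd r\quad\text{for all }t\geq0.
\end{equation}
In particular, $A$ is bi-closed: its graph contains the $\tau$-limits of its norm-bounded sequences.
\end{lemma}

\begin{proof}
If \eqref{eq:gen} holds, the difference quotients are means of $T(\cdot)y$, so they are bounded and $\tau$-converge to $y$. For the converse let $h=\frac1n\to0$ in
\[
\int_0^tT(r)\frac{T(h)x-x}{h}\dd r=\frac1h\int_t^{t+h}T(r)x\dd r-\frac1h\int_0^hT(r)x\dd r,
\]
using bi-equicontinuity on the left. Bi-equicontinuity also shows that \eqref{eq:gen} passes to $\tau$-limits of norm-bounded sequences.
\end{proof}

\subsection{Extrapolation spaces}

From now on $A$ generates a $\tau$-bi-continuous semigroup $(T(t))_{t\geq0}$ on $X$. Fix $\lambda\in\rho(A)$; the normalization in \cite{BF2} is $\lambda=0$. The extrapolation space of \cite{BF} is a vector space $X_{-1}\supseteq X$, together with an extension $A_{-1}:X\to X_{-1}$ of $A$ for which $J:=\lambda-A_{-1}$ is bijective. It carries the norm $\|\cdot\|_{-1}$ and the topology $\tau_{-1}$ that make $J$ an isometry and a homeomorphism from $(X,\tau)$ onto $(X_{-1},\tau_{-1})$. Thus $X_{-1}$ satisfies Assumption \ref{ass}, and $T_{-1}(t):=JT(t)J^{-1}$ is a $\tau_{-1}$-bi-continuous semigroup. Since $J^{-1}=R(\lambda,A)$ on $X$, this semigroup extends $(T(t))_{t\geq0}$, and its generator is $A_{-1}$ with domain $X$.

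\begin{lemma}\label{lem:int}
If $u$ is a path both in $X$ and in $X_{-1}$, then its $\tau$-integral and its $\tau_{-1}$-integral over a compact interval coincide.
\end{lemma}

\begin{proof}
Let $x$ and $z$ be the two integrals, and let $(x_n)$ be Riemann sums with mesh tending to zero. The sequences $R(\lambda,A)x_n$ and $AR(\lambda,A)x_n=\lambda R(\lambda,A)x_n-x_n$ are norm-bounded, with $\tau$-limits $J^{-1}z$ and $\lambda J^{-1}z-x$. As $A$ is bi-closed, $x=(\lambda-A)J^{-1}z=z$.
\end{proof}

\subsection{Admissibility space}

For $t_0>0$ let $\XX$ consist of the norm-bounded functions $F:[0,t_0]\to\LLL(X)$ that have $\tau$-continuous orbits $F(\cdot)x$ and bi-equicontinuous range. Put $\|F\|:=\sup_t\|F(t)\|$. Every $\tau$-continuous seminorm is dominated by a multiple of the norm, so the defining properties are preserved by uniform limits. Hence $\XX$ is a Banach space, as observed in \cite[Lemma 3.2]{Fa}.

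Let $B\in\LLL(X,X_{-1})$ be continuous also from $(X,\tau)$ to $(X_{-1},\tau_{-1})$. For a path $u$ in $X$, defined on $[0,t_0]$ or on $[0,\infty)$, the $\tau_{-1}$-integral
\[
(Vu)(t):=\int_0^tT_{-1}(t-r)Bu(r)\dd r=\int_0^tT_{-1}(r)Bu(t-r)\dd r
\]
defines a path $Vu$ in $X_{-1}$. The \emph{Volterra operator} is given by $(V_BF)(t)x:=\bigl(V(F(\cdot)x)\bigr)(t)$ for $F\in\XX$.

\begin{definition}[\cite{BF2}]
An operator $B$ as above is \emph{admissible}, in symbols $B\in\mathcal{S}^{DS,\tau}_{t_0}$, if $V_B$ maps $\XX$ into itself and $\|V_B\|<1$.
\end{definition}

\section{The abstract Desch--Schappacher perturbation result}\label{sec:DS}

We now state and prove \cite[Thm.~2.1]{BF2}.

\begin{theorem}[Budde, Farkas]\label{thm:DS}
Suppose that $A$ generates a $\tau$-bi-continuous semigroup $(T(t))_{t\geq0}$ on $X$ and that $B\in\mathcal{S}^{DS,\tau}_{t_0}$ for some $t_0>0$. Then $(A_{-1}+B)_{|X}$, defined on $\{x\in X:A_{-1}x+Bx\in X\}$, is the generator of a $\tau$-bi-continuous semigroup $(S(t))_{t\geq0}$ on $X$, and
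\begin{equation}\label{eq:vop}
S(t)x=T(t)x+\int_0^tT_{-1}(t-r)BS(r)x\dd r\quad\text{for all }t\geq0,\ x\in X.
\end{equation}
\end{theorem}

\begin{proof}
For a path $u$ in $X$ write
\[
(\Delta u)(t):=u(t)-T(t)u(0)-(Vu)(t)\in X_{-1},
\]
so that $\Delta u=0$ is the variation of parameters equation.

\medskip\noindent\emph{Step 1: Solutions on $[0,t_0]$.}
Since $\|V_B\|<1$, the operator $\Id-V_B$ is bijective on $\XX$. Let $F\in\XX$ solve $F=T_{|[0,t_0]}+V_BF$. Then $F(0)=\Id$, and we claim that for every path $u:[0,t_0]\to X$
\begin{equation}\label{eq:local}
\Delta u=0\iff u=F(\cdot)u(0).
\end{equation}
The implication ``$\Leftarrow$'' is the equation for $F$. If $\Delta u=0$, then $w:=u-F(\cdot)u(0)$ satisfies $w=Vw$. Take $0\neq\varphi\in(X,\tau)'$ and put $W(t)z:=\varphi(z)w(t)$. Since $w$ is a path and $\varphi$ is $\tau$-continuous, $W\in\XX$. Moreover $W=V_BW$, so $W=0$ and hence $w=0$.

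\medskip\noindent\emph{Step 2: The semigroup.}
Define
\[
S(nt_0+t):=F(t)F(t_0)^n,\qquad n\in\NN_0,\ t\in[0,t_0].
\]
This is consistent at the endpoints because $F(0)=\Id$. The family $(S(t))_{t\geq0}$ inherits $\tau$-continuous orbits and local bi-equicontinuity from $F$, and $\|S(t)\|\leq\|F\|^{1+t/t_0}$.

Let $u:[0,\infty)\to X$ be a path and $u_s:=u(s+\cdot)$. Splitting the integral $(Vu)(s+t)$ at $s$ gives
\begin{equation}\label{eq:shift}
(\Delta u)(s+t)=T_{-1}(t)(\Delta u)(s)+(\Delta u_s)(t),\qquad s,t\geq0.
\end{equation}
By \eqref{eq:shift} and induction on $n$, we have $\Delta u=0$ if and only if every $\Delta u_{nt_0}$ vanishes on $[0,t_0]$. By \eqref{eq:local} this means $u(nt_0+t)=F(t)u(nt_0)$ for all $n\in\NN_0$ and $t\in[0,t_0]$. In other words,
\begin{equation}\label{eq:global}
\Delta u=0\iff u=S(\cdot)u(0).
\end{equation}
For $u=S(\cdot)x$ we obtain $\Delta u=0$, which is \eqref{eq:vop}. Then $\Delta u_s=0$ by \eqref{eq:shift}, and \eqref{eq:global} applied to $u_s$ reads $S(s+t)x=S(t)S(s)x$. So $(S(t))_{t\geq0}$ is a $\tau$-bi-continuous semigroup. Let $C$ be its generator.

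\medskip\noindent\emph{Step 3: The generator.}
Let $x,y\in X$, and consider the paths
\[
v:=S(\cdot)y,\qquad u(t):=x+\int_0^tv(s)\dd s.
\]
By \eqref{eq:vop}, $v=T_{-1}(\cdot)y+Vv$. Thus $v$ is also a path in $X_{-1}$, and Lemma \ref{lem:int} applies to it. Inserting $u(t-r)=x+\int_r^tv(s-r)\dd s$ and changing the order of integration, we get
\[
(Vu)(t)=\int_0^tT_{-1}(r)Bx\dd r+\int_0^t(Vv)(s)\dd s
=u(t)-x+\int_0^tT_{-1}(r)(Bx-y)\dd r.
\]
Lemma \ref{lem:gen}, applied in $X_{-1}$, gives $T(t)x=x+\int_0^tT_{-1}(r)A_{-1}x\dd r$. Therefore
\begin{equation}\label{eq:defect}
(\Delta u)(t)=\int_0^tT_{-1}(r)\bigl(y-A_{-1}x-Bx\bigr)\dd r.
\end{equation}
Dividing by $t$ and letting $t\to0$ shows that the right-hand side vanishes identically only if $y=A_{-1}x+Bx$. Now Lemma \ref{lem:gen} for $(S(t))_{t\geq0}$, \eqref{eq:global} and \eqref{eq:defect} yield, in this order,
\[
x\in\dom(C)\text{ and }Cx=y\iff u=S(\cdot)x\iff\Delta u=0\iff A_{-1}x+Bx=y.
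\]
Since $x,y\in X$ were arbitrary, $C=(A_{-1}+B)_{|X}$.
\end{proof}

\subsection{Comparison with the original proof}

In \cite{BF2} the semigroup law and \eqref{eq:vop} take four computations: an inductive product formula for the iterates $V_B^nT$, a Cauchy product of two series, a case distinction for large times, and a telescoping sum. Here both follow from uniqueness and the splitting \eqref{eq:shift}.

The generator is found in \cite{BF2} in two stages. Taking Laplace transforms in \eqref{eq:vop} gives $C\subseteq(A_{-1}+B)_{|X}$. Equality then requires a series representation of $R(\mu,A_{-1})B$ and the estimate $\|R(\mu,A_{-1})B\|<1$ for large $\mu$. Here the identity \eqref{eq:defect} gives both inclusions at once, and no improper integral occurs.

\begin{remark}
The series argument and the resolvent estimate in \cite{BF2} both use $\|V_B\|<1$. In the proof above this inequality appears only in the first sentence of Step 1. Hence Theorem \ref{thm:DS} remains true whenever $V_B$ maps $\XX$ into itself and $\Id-V_B$ is bijective. This parallels the invertibility condition imposed for $C_0$-semigroups in \cite[Thm.~3.1]{ABE}. Moreover, by \eqref{eq:global}, the orbit $S(\cdot)x$ is the only path with initial value $x$ that solves the variation of parameters equation.
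\end{remark}

\end{document}
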